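# The Limits of Approximating Optimum Online for Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how closely a polynomial-time algorithm can approximate the optimal online algorithm for Bayesian matching and capacitated resource allocation. Algorithmic guarantees for this benchmark have improved steadily, but the known hardness results exclude only a ratio of $1-\epsilon$ for an unspecified constant $\epsilon$.

We give explicit limits. It is NP-hard to beat $137/153\approx0.8954$, already for unit capacities and Bernoulli arrivals. Under the Unique Games Conjecture, the bound improves to $0.877$ and holds for capacitated instances with just two resources. Unconditionally, no linear program of size $2^{n^{o(1)}}$ certifies a ratio above $2\sqrt2-2\approx0.828$. For the two-resource family used in these bounds, we also show that under the conjecture a semidefinite program attains the optimal ratio.

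## 1 Introduction

In *online capacitated allocation*, $n$ users wait to be served by a sequence of resources. Each resource draws a capacity and a value for every user from a known distribution, independently of the other resources. The algorithm sees the draw and irrevocably assigns some free users to the resource. It aims to maximize the total value of its assignments. With unit capacities, this is online Bayesian matching.

Against the offline optimum, the best possible ratio is $1/2$ [FGL15]. Papadimitriou, Pollner, Saberi and Wajc [PPSW21] proposed comparing instead with the best online algorithm, whose welfare we denote by $\mathrm{OPT}_{\rm on}$. The only obstacle to reaching this benchmark is computation.

For matching, their ratio of $0.51$ was improved in [SW21, BDL22, NSW25], and then to $0.678$ [BDPSW25]. For general capacities, Braun, Kesselheim, Pollner and Saberi [BKPS24] obtained $0.5115$, and asked whether stronger linear programs could give more.

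Much less is known in the other direction. It is PSPACE-hard to achieve a ratio of $1-\epsilon$ for some absolute constant $\epsilon>0$ [PPSW21], but this does not exclude a ratio of $0.99$. The known integrality gaps constrain only particular relaxations. This leaves the following question.

> *How much welfare must every polynomial-time algorithm lose against the optimal online algorithm?*

We show that the loss is more than a tenth, even in the most basic version of the problem.

**Theorem 1.1.** *For every $\epsilon>0$, it is NP-hard to approximate $\mathrm{OPT}_{\rm on}$ within $137/153+\epsilon$. No randomized polynomial-time online algorithm achieves this ratio unless $\mathrm{NP}=\mathrm{RP}$. This holds for unit capacities and Bernoulli arrivals, with each resource valuing at most four users.*

Call an instance a *two-resource instance* if it has the following form. The first resource is deterministic and has capacity $n$. The second has capacity one and draws its values from an explicitly listed distribution.

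**Theorem 1.2.** *Let $\alpha\in(0.8769,0.877)$ solve $(3\alpha/4)^5=1-\alpha$. Assuming the Unique Games Conjecture, the two hardness statements of Theorem 1.1 hold with $\alpha$ in place of $137/153$. They hold both for unit-capacity Bernoulli instances and for two-resource instances.*

Our next result limits what stronger linear programs can achieve, and it needs no complexity assumption. The model of relaxations is that of [CLRS16], recalled in Section 6.

**Theorem 1.3.** *For every $\epsilon>0$ there is $\kappa>0$ such that, for infinitely many $n$, every LP relaxation of size at most $2^{n^\kappa}$ for two-resource instances has integrality ratio at most $2\sqrt2-2+\epsilon$.*

This constant is tight, since Pollner, Saberi and Wikum [PSW26] achieve it for two-stage matching by LP rounding. For two-resource instances, we can also identify the best ratio over all efficient algorithms, though not in closed form.

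**Theorem 1.4.** *There is a constant $\gamma^*$, the limit of the integrality ratios of a sequence of semidefinite programs, with the following properties. For every $\epsilon>0$, two-resource instances admit a polynomial-time $(\gamma^*-\epsilon)$-approximation. Assuming the Unique Games Conjecture, approximating them within $\gamma^*+\epsilon$ is NP-hard.*

We do not determine the optimal ratio for the general problem. Under the conjecture, our results and the cited algorithms place it in $[0.678,0.877]$ for matching and in $[0.828,0.877]$ for two-stage matching.

### 1.1 Our Techniques

**Reserving users.** Our instances have early resources, which always arrive, and late resources, which are rare but valuable. The algorithm chooses a set of users to keep free. It gives up an early value for each of them, and earns a late value whenever a late resource has a free neighbor.

**Why coverage hardness is not enough.** The late value is a coverage function, so one might hope to inherit the $1-1/e$ hardness of maximum coverage [Fei98]. However, nothing forces the algorithm to serve the early resources. Keeping each user free with probability $\epsilon$ costs an $\epsilon$ fraction of the early value, and serves almost every late resource with many neighbors. Hard instances must therefore have small neighborhoods. They must also remain hard for algorithms that reserve more users than the intended solution does.

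**Charging extra reservations.** For Theorem 1.1, we encode a constraint by nine late resources, one for each point of the affine plane over $\mathbb F_3$. A reserved user serves the points of a line. Four lines in different directions cover the plane only if they are concurrent, which corresponds to satisfying the constraint. The key lemma shows that, on average, each extra line is worth at most one extra point. We set the early values to cancel this gain exactly.

**Hiding the right reservation.** For Theorem 1.2, the intended solution reserves at least one of the five neighbors of each late resource, while these five reservations look pairwise independent. Under the conjecture, an efficient algorithm then does no better than reserving users independently. A convexity argument handles algorithms that reserve at different rates in different parts of the instance.

### 1.2 Where the Constants Come From

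Suppose the intended solution serves a $y$ fraction of the users early and still serves every late resource. Suppose also that late resources have $d$ neighbors. An algorithm that earns a $c$ fraction of the early value by independent choices misses a late resource with probability $(cy)^d$. Its two ratios balance when
$$(cy)^d=1-c .$$

Linear programs cannot exploit correlations between pairs, which permits $d=2$ and $y=1/2$. This gives $c=2\sqrt2-2$, the calculation behind the integrality gap in [NSW25, PSW26]. To defeat all efficient algorithms we use pairwise independence, with $y=1-1/(d-1)$:

| $d$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $c$ | 0.907 | 0.881 | 0.877 | 0.879 |

### 1.3 Additional Related Work

The closest earlier result is the PSPACE-hardness theorem of [PPSW21], which also uses rare, valuable arrivals to test clauses. It gives a stronger complexity class but no explicit constant. Similar hardness is known for unweighted matching [BDPSW25] and for graphic matroids [DP24]; see Teng and Yang [TY26] for a recent account. Sun, Tang and Wang [STW25] beat $1/2$ for submodular buyers and give an LP barrier for XOS buyers.

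Our reductions use established machinery from constraint satisfaction. The role of pairwise independence was identified by Austrin and Mossel [AM09], and Chan [Cha16] proved NP-hardness for pairwise independent subgroups. Section 5 follows the long-code analysis of [KKMO07, AM09]. Tests without negations, analyzed through the bias of the assignment, appear in [AH13]. Section 6 builds on [CMM09, KMR17] and [Rag08, RS09]. Our contribution is the connection to online allocation and the control of extra reservations.

### 1.4 Paper Organization

Section 2 states the problem and the main results we import. Section 3 gives the reduction shared by our proofs. Sections 4 and 5 prove Theorems 1.1 and 1.2. Section 6 proves Theorems 1.3 and 1.4, and Section 7 lists open questions.

## 2 Formal Problem Statement and Preliminaries

**Problem definition.** Resources $1,\dots,T$ are processed in a known order. In the *Bernoulli* model, resource $t$ arrives independently with probability $p_t$. It has a known capacity $c_t$ and known values $v_{i,t}\ge0$. If it arrives, the algorithm assigns to it at most $c_t$ free users, who then leave. In the general model, the capacity and values are drawn from an explicitly listed distribution.

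An online algorithm is a *$\zeta$-approximation* if its expected welfare is at least $\zeta\cdot\mathrm{OPT}_{\rm on}$ on every instance. All assignments in our instances succeed with certainty, so the bounds also apply to the model with stochastic rewards in [BKPS24].

### 2.1 A Hard Constraint Satisfaction Problem

For $z=(r,s)\in\mathbb F_3^2$, let
$$\lambda_1(z)=r,\qquad\lambda_2(z)=s,\qquad\lambda_3(z)=r+s,\qquad\lambda_4(z)=r-s.$$
Let $\mathcal C=\{(\lambda_1(z),\dots,\lambda_4(z)):z\in\mathbb F_3^2\}$. Any two coordinates determine $z$, so $\mathcal C$ is a balanced pairwise independent subgroup of $\mathbb F_3^4$, of density $1/9$.

An instance of Max-$\mathcal C$ has variables over $\mathbb F_3$ and constraints with weights summing to one. A constraint consists of distinct variables $u_1,\dots,u_4$ and a shift $b\in\mathbb F_3^4$. An assignment $x$ satisfies it if $(x_{u_j}-b_j)_{j=1}^4\in\mathcal C$. Let $\mathrm{val}(x)$ be the satisfied weight.

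**Theorem 2.1** ([Cha16]). *For every $\delta>0$, it is NP-hard to distinguish $\max_x\mathrm{val}(x)\ge1-\delta$ from $\max_x\mathrm{val}(x)\le1/9+\delta$.*

### 2.2 Unique Games and Influences

A *unique game* is a distribution over triples $(u,v,\sigma)$, where $u\in U$, $v\in V$, and $\sigma$ is a permutation of $[R]$. A labeling $L:U\sqcup V\to[R]$ satisfies the triple if $\sigma(L(v))=L(u)$. The value of the game is the largest probability with which a labeling satisfies a random triple.

The Unique Games Conjecture [Kho02] states that for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

Let $\nu$ be the Bernoulli distribution with mean $1/4$. For $f:\{0,1\}^R\to[0,1]$, take its Fourier expansion with respect to $\nu^R$ and define
$$\mathrm{Inf}^{\le D}_i(f)=\sum_{S\ni i,\ |S|\le D}\hat f(S)^2.$$
This quantity is at most one and is convex in $f$. Its sum over $i$ is at most $D$.

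**Theorem 2.2** ([Mos10]; see also [AM09]). *Let $\mu$ be a pairwise independent distribution on $\{0,1\}^5$ with full support and marginals $\nu$. For every $\delta>0$ there are $\tau>0$ and $D$ such that the following holds for all $R$. Draw $x^1,\dots,x^5\in\{0,1\}^R$ by sampling the columns $(x^1_i,\dots,x^5_i)$ independently from $\mu$. If $g:\{0,1\}^R\to[0,1]$ has $\mathrm{Inf}^{\le D}_i(g)\le\tau$ for all $i$, then*
$$\Big|\mathbb E\prod_{j=1}^5g(x^j)-(\mathbb E g)^5\Big|\le\delta.$$

## 3 The Reduction: Reserving Users

A *reservation instance* consists of:

- a partition of the users into groups, where group $G$ has a price $\pi_G\ge0$ and a quota $k_G\in\{1,\dots,|G|\}$;
- a list of $M$ sets of users, called *tests*, where test $S$ has weight $w_S\ge0$.

A set $F$ of free users is *feasible* if $|G\setminus F|\le k_G$ for every group. Its value is
$$W(F)=\sum_G\pi_G\,|G\setminus F|+\sum_Sw_S\,\mathbf 1[S\cap F\ne\emptyset].$$
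We call the two sums the *early value* and the *late value*. Let $W^*$ be the maximum of $W$ over feasible sets.

**Lemma 3.1.** *Given a reservation instance and a rational $\gamma\in(0,1)$, one can efficiently construct a unit-capacity Bernoulli instance with*
$$(1-\gamma)W^*\le\mathrm{OPT}_{\rm on}\le W^*.$$
*Moreover, running any online algorithm on it yields a feasible set $F$ such that $\mathbb E[W(F)]$ is at least the algorithm's expected welfare.*

*Proof.* For each group $G$, create $k_G$ early resources. Each arrives with probability one and has value $\pi_G$ for users in $G$. After all of these, create one late resource for each test $S$. It arrives with probability $\gamma/M$ and has value $w_SM/\gamma$ for users in $S$. All other values are zero.

Given an algorithm, let $F$ be the set of users not assigned to an early resource of their own group. Then $F$ is feasible, and the early resources earn exactly its early value. Every user that remains free lies in $F$. Late arrivals are independent of $F$, so the resource for $S$ earns at most $w_S\mathbf 1[S\cap F\ne\emptyset]$ in conditional expectation. This proves the last claim and the upper bound.

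For the lower bound, take an optimal $F$ and assign its complement to the early resources. Serve the first late resource to arrive whenever it has a neighbor in $F$. The resource for $S$ is the first to arrive with probability at least $(1-\gamma)\gamma/M$. The expected welfare is therefore at least $(1-\gamma)W(F)$. ∎

**Observation 3.2.** *If every group is a singleton, there is also a two-resource instance with $\mathrm{OPT}_{\rm on}=W^*$, for which the last claim of Lemma 3.1 holds.*

*Proof.* The first resource values each user at its price. Let $w=\sum_Sw_S$. With probability $w_S/w$, the second resource has value $w$ for users in $S$ and zero for the rest. Keeping $F$ free and then acting optimally earns exactly $W(F)$. ∎

**Lemma 3.3.** *Let $0<b<a$ be constants, and suppose that it is NP-hard to distinguish $W^*\ge a$ from $W^*\le b$. Then, for every $\epsilon>0$, it is NP-hard to approximate $\mathrm{OPT}_{\rm on}$ within $b/a+\epsilon$ on the instances above. A randomized polynomial-time online algorithm with this ratio would imply $\mathrm{NP}=\mathrm{RP}$.*

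*Proof.* Choose $\gamma$ with $(b/a+\epsilon)(1-\gamma)\ge b/a+\epsilon/2$. The first claim then follows from the bounds on $\mathrm{OPT}_{\rm on}$.

For the second, run the algorithm on the early resources and compute $W(F)$. If $W^*\le b$, then $W(F)\le b$ always. Suppose $W^*\ge a$. We have $\mathbb E[W(F)]\ge(b/a+\epsilon/2)W^*$ and $W(F)\le W^*$. Hence $W(F)>(b/a)W^*\ge b$ with probability at least $\epsilon/2$. Repetition gives an RP algorithm for the gap problem. ∎

## 4 Analysis: NP-Hardness

Fix an instance of Max-$\mathcal C$. Let $d_u$ be the total weight of the constraints containing variable $u$, so that $\sum_ud_u=4$. We construct the following reservation instance.

- Each variable $u$ has a group of three users $(u,a)$, one for each $a\in\mathbb F_3$. Its quota is $2$ and its price is $d_u/9$.
- Each constraint $(u_1,\dots,u_4;b)$ of weight $w$ has nine tests of weight $w/9$. The test for $z\in\mathbb F_3^2$ is
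$$\{(u_j,\ b_j+\lambda_j(z)):j=1,\dots,4\}.$$

A feasible set corresponds to nonempty sets $F_u\subseteq\mathbb F_3$ of free labels, one for each variable. Call a set $\{z:\lambda_j(z)=c\}$ a *line of direction $j$*. For a fixed constraint, the free user $(u_j,a)$ meets exactly the tests on the line $\lambda_j(z)=a-b_j$. An assignment thus gives one line in each direction. It satisfies the constraint exactly when these four lines are concurrent.

**Outline.** We first compute the value of keeping one label per variable. We then bound the gain from extra labels, and check that the prices cancel it.

### 4.1 Analysis for Single Labels

The plane $\mathbb F_3^2$ has nine points and exactly four directions. Each line has three points, and lines of different directions meet in exactly one point.

**Fact 4.1.** *Take three lines of distinct directions, and let $j$ be the remaining direction.*

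1. *If the lines are concurrent, they miss exactly two points. Both lie on the line of direction $j$ through the common point.*
2. *Otherwise, they miss exactly one point on each line of direction $j$.*

*Proof.* The four lines through a point partition the other eight points into pairs. This gives the first statement.

In the second case, the lines form a triangle with three distinct vertices. Any two vertices are joined by a side, so they lie on different lines of direction $j$. Each of the three lines of direction $j$ therefore contains exactly one vertex. It meets the opposite side in one further point, and its third point is missed. ∎

**Corollary 4.2.** *Four lines of distinct directions cover nine points if they are concurrent, and seven points otherwise.*

*Proof.* Apply Fact 4.1 to the first three lines. If they are concurrent, they cover seven points, and the fourth adds two or none, according to whether it passes through the common point. Otherwise they cover six points, and the fourth adds one. ∎

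Consequently, the set $\{(u,x_u)\}_u$ has late value
$$\frac79+\frac29\,\mathrm{val}(x).\tag{1}$$

### 4.2 Bounding the Gain from Extra Labels

**Lemma 4.3.** *For each direction $j$, let $\mathcal L_j$ be a nonempty set of lines of direction $j$. Choose $\ell_j\in\mathcal L_j$ uniformly and independently. Then the number of points covered by all the lines of $\mathcal L_1,\dots,\mathcal L_4$ is at most*
$$\mathbb E\,|\ell_1\cup\dots\cup\ell_4|+\sum_{j=1}^4(|\mathcal L_j|-1).$$

*Proof.* Replace the sets $\mathcal L_j$ by $\{\ell_j\}$ one at a time. We show that step $j$ loses at most $|\mathcal L_j|-1$ points in expectation, conditioned on the earlier steps. Write $k=|\mathcal L_j|$. There is nothing to prove if $k=1$, so assume $k\ge2$.

Let $Z$ be the set of points that lie on a line of $\mathcal L_j$ and on no current line of another direction. Each other direction still has at least one line. Choose one from each and apply Fact 4.1. In its first case, $|Z|\le2\le k$. In its second case, each line of $\mathcal L_j$ contains at most one point of $Z$, so again $|Z|\le k$.

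The step can lose only points of $Z$, and it keeps each of them with probability $1/k$. Its expected loss is therefore $(1-1/k)|Z|\le k-1$. ∎

### 4.3 Proof of Theorem 1.1

Suppose first that some assignment $x$ has $\mathrm{val}(x)\ge1-\delta$. Keeping only the users $(u,x_u)$ free gives early value $\sum_u2d_u/9=8/9$. By (1),
$$W^*\ge\frac89+1-\delta=\frac{153}{81}-\delta.$$

Now suppose that every assignment has value at most $1/9+\delta$, and fix any feasible $F$. Choose $x_u\in F_u$ uniformly and independently. The variables in a constraint are distinct, so Lemma 4.3 applies to each constraint. Summing over constraints and using (1), the late value of $F$ is at most
$$\frac79+\frac29\,\mathbb E[\mathrm{val}(x)]+\sum_u\frac{d_u}9\,(|F_u|-1).$$
Its early value is
$$\sum_u\frac{d_u}9\,(3-|F_u|)=\frac89-\sum_u\frac{d_u}9\,(|F_u|-1).$$
The terms involving $|F_u|$ cancel, and we obtain
$$W(F)\le\frac{15}9+\frac29\Big(\frac19+\delta\Big)\le\frac{137}{81}+\delta.$$

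Theorem 2.1 and Lemma 3.3, with $\delta$ sufficiently small, give the claimed ratio. Early resources value at most three users and late resources at most four. ∎

## 5 A Stronger Bound from Unique Games

Fix a small rational $\delta>0$. Let $\mu_0$ be the distribution on $\{0,1\}^5$ that gives probability $1/16$ to the all-ones vector and $3/16$ to each unit vector. Each coordinate equals one with probability $1/4$, and each pair of coordinates does so with probability $1/16$. Thus $\mu_0$ is pairwise independent, and it never produces the zero vector.

Let $\mu=(1-\delta)\mu_0+\delta\nu^5$. This distribution is pairwise independent and has full support. Take $\tau$ and $D$ from Theorem 2.2, with $\tau<1$ and $D\ge1$. Set
$$\eta=\frac{\delta\tau^2}{4D},\qquad y_0=\frac{3\alpha}4,\qquad\pi=5y_0^4.$$

Given a unique game with parameter $\eta$, we construct the following reservation instance.

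- There is a user $(v,x)$ for each $v\in V$ and $x\in\{0,1\}^R$. It forms its own group, with price $\pi\cdot\Pr[v]\cdot\nu^R(x)$.
- Tests are weighted by the following sampling procedure. Draw $u$ from its marginal. Conditioned on $u$, draw five independent triples $(u,v_j,\sigma_j)$. Draw $x^1,\dots,x^5$ with independent columns from $\mu$. Output the test
$$\{(v_j,\ x^j\circ\sigma_j):j=1,\dots,5\},$$
where $(x\circ\s\sigma)_k$ is shorthand for $x_{\sigma(k)}$.

Since $R$ is constant, the instance has polynomial size. The number $\pi$ can be replaced by a rational within $\delta$ of it. This changes every value $W(F)$ by at most $\delta$, so we analyze the exact value.

### 5.1 Games of High Value

**Lemma 5.1.** *If the game has value at least $1-\eta$, then $W^*\ge1+3\pi/4-6\delta$.*

*Proof.* Take an optimal labeling $L$, and let $F=\{(v,x):x_{L(v)}=1\}$. Its early value is $3\pi/4$.

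With probability at least $1-5\eta$, all five sampled triples are satisfied. In that case, the $j$th user of the test is free exactly when $x^j_{L(u)}=1$. Column $L(u)$ is nonzero with probability at least $1-\delta$. The late value is therefore at least $1-5\eta-\delta\ge1-6\delta$. ∎

### 5.2 Games of Low Value

**Lemma 5.2.** *If the game has value at most $\eta$, then $W^*\le1+4y_0^5+2\delta$.*

*Proof.* Fix $F$, and define
$$f_v(x)=\mathbf 1[(v,x)\notin F],\qquad g_u(x)=\mathbb E_{(v,\sigma)\mid u}\,f_v(x\circ\sigma).$$
Let $y_u=\mathbb E\,g_u$ and $y=\mathbb E_u\,y_u$. The early value is $\pi y$. The five triples in a test are independent given $u$, so the weight of the tests missed by $F$ is
$$\mathbb E_u\,\mathbb E\prod_{j=1}^5g_u(x^j).\tag{2}$$

Call $u$ *structured* if $\mathrm{Inf}_i^{\le D}(g_u)>\tau$ for some $i$. We first show that few vertices are structured.

Label each structured $u$ by such an index $i$. For each $v$, form the list of indices $k$ with $\mathrm{Inf}_k^{\le D}(f_v)\ge\tau/2$. It has at most $2D/\tau$ elements. Label $v$ by a uniformly random element of its list, and assign all remaining labels arbitrarily.

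For a structured $u$ with label $i$, convexity gives
$$\mathbb E_{(v,\sigma)\mid u}\ \mathrm{Inf}^{\le D}_{\sigma^{-1}(i)}(f_v)>\tau.$$
Influences are at most one. Hence $\sigma^{-1}(i)$ lies in the list of $v$ with probability at least $\tau/2$, and a random triple at $u$ is satisfied with probability at least $\tau^2/(4D)$. The game has value at most $\eta$, so
$$\Pr[u\text{ is structured}]\le\frac{4D\eta}{\tau^2}=\delta.$$

Theorem 2.2 applies to every other $u$. Therefore (2) is at least
$$\mathbb E_u\,y_u^5-2\delta\ \ge\ y^5-2\delta,$$
by Jensen's inequality. It follows that
$$W(F)\le\pi y+1-y^5+2\delta.$$
The right side is concave in $y\ge0$. By the choice of $\pi$, it is maximized at $y=y_0$, where it equals $1+4y_0^5+2\delta$. ∎

### 5.3 Proof of Theorem 1.2

By the definition of $\alpha$, we have $y_0^5=1-\alpha$. Hence
$$1+4y_0^5=5-4\alpha,\qquad1+\frac{3\pi}4=1+\frac{5y_0^5}\alpha=\frac{5-4\alpha}\alpha.$$
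The ratio of the bounds in Lemmas 5.2 and 5.1 thus tends to $\alpha$ as $\delta\to0$. All groups are singletons, so Lemma 3.3 applies both to the unit-capacity instance and to the two-resource instance. ∎

## 6 Relaxations for Two Resources

For a two-resource instance, let $W(F)$ be the expected welfare from giving the complement of $F$ to the first resource and then acting optimally. This agrees with the notation of Observation 3.2.

### 6.1 Linear Programs: Proof of Theorem 1.3

An *LP relaxation of size $s$* for $n$ users consists of:

- a polyhedron $P$ defined by $s$ inequalities;
- a point $z_F\in P$ for each $F\subseteq[n]$;
- for each instance, an affine objective $\ell$ with $\ell(z_F)=W(F)$ for all $F$.

Its value on an instance is $\mathrm{LP}=\max_P\ell$. Its integrality ratio is the infimum of $\mathrm{OPT}_{\rm on}/\mathrm{LP}$ over instances.

Relaxations of Max-Cut are defined in the same way, with the fraction $\mathrm{cut}(F)$ of edges cut in place of $W(F)$. We use the following consequence of the lifting theorem of [KMR17] and the Sherali–Adams lower bound of [CMM09].

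**Theorem 6.1.** *For every $\delta>0$ there is $\kappa'>0$ such that the following holds for infinitely many $n$. Every Max-Cut relaxation of size at most $2^{n^{\kappa'}}$ has value at least $1-\delta$ on some $n$-vertex graph whose maximum cut is at most $1/2+\delta$.*

Let $\beta=2\sqrt2-2$, so that $\beta^2/4=1-\beta$. Given a graph with edge set $E$, make each vertex $i$ a user with price $\beta\deg(i)/(2|E|)$. Make each edge a test of weight $1/|E|$.

Fix $F$. Let $y$ be the fraction of the total degree outside $F$, and let $e$ be the fraction of edges with both ends outside $F$. Then $W(F)=\beta y+1-e$. Adding the same identity for the complement gives
$$W(F)+W([n]\setminus F)=1+\beta+\mathrm{cut}(F).\tag{3}$$

**The relaxation has large value.** Take a relaxation $P$ of size $s\le2^{n^{\kappa'}}/2$. Consider $P\times P$, with points $(z_F,z_{[n]\setminus F})$ and objective $\ell(z)+\ell(z')-1-\beta$. By (3), this is a Max-Cut relaxation of size $2s$. Its value is $2\,\mathrm{LP}-1-\beta$. On the graph supplied by Theorem 6.1, we therefore have
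$$\mathrm{LP}\ge1+\beta/2-\delta/2.$$

**The online optimum is small.** On the same graph, fix $F$. Give each vertex $i$ an independent random sign with mean $\mathbf 1[i\notin F]-y$. Over a random edge, the expected product of the two signs is $e-y^2$. These signs therefore cut a $1/2-(e-y^2)/2$ fraction of the edges in expectation. This is at most $1/2+\delta$, so $e\ge y^2-2\delta$. Hence
$$\mathrm{OPT}_{\rm on}\le\max_y(\beta y+1-y^2)+2\delta=2-\beta+2\delta.$$

Since $2-\beta=\beta(1+\beta/2)$, the ratio of the two bounds tends to $\beta$ as $\delta\to0$. Any $\kappa<\kappa'$ gives the theorem. ∎

### 6.2 Semidefinite Programs: Proof of Theorem 1.4

Every two-resource instance is a reservation instance with singleton groups. To see this, fix a realization of the second resource. The maximum value over $F$ is a nonnegative combination of the indicators that $F$ meets each upper level set of the values. There are at most $n$ such sets per realization. Normalize the total of all prices and test weights to one. Then $W^*\ge1/2$, by taking $F$ to be empty or to contain every user.

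Instances whose tests have size at most $k$ form a Boolean constraint satisfaction problem. Its predicates are "this user is not free" and "one of these $j$ users is free", for $j\le k$. Let $\gamma_k$ be the infimum of $W^*/\mathrm{SDP}$ over these instances, where $\mathrm{SDP}$ is the value of the basic semidefinite relaxation of [Rag08]. The sequence $\gamma_k$ is nonincreasing, and we let $\gamma^*$ be its limit.

We use the following general theorem, stated for our predicates.

**Theorem 6.2** ([Rag08, RS09]). *Fix $k$ and $\delta>0$, and normalize instances to total weight one.*

1. *A polynomial-time algorithm finds a solution of value at least $\gamma_k\cdot\mathrm{SDP}-\delta$.*
2. *Suppose some instance has semidefinite value $a$ and optimum $b<a$. Assuming the Unique Games Conjecture, it is NP-hard to distinguish optimum at least $a-\delta$ from optimum at most $b+\delta$.*

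**The algorithm.** Choose $k$ with $(1-\delta)^k\le\delta$. Remove all tests of size greater than $k$. Let $\omega$ be their total weight, and let $A$ be the optimum of the remaining instance. Then $W^*\le A+\omega$.

Apply Theorem 6.2(1) to the remaining instance, and then add each user to the free set independently with probability $\delta$. This loses at most $\delta$ in expected early value and does not hurt any short test. Each long test is met with probability at least $1-\delta$. The expected value is therefore at least
$$\gamma^*A+\omega-3\delta\ \ge\ \gamma^*W^*-3\delta\ \ge\ (\gamma^*-6\delta)W^*.$$

**The matching hardness.** Choose $k$ and an instance with $W^*/\mathrm{SDP}\le\gamma^*+\delta$. Both values are at least $1/2$. Theorem 6.2(2), Observation 3.2 and Lemma 3.3 give hardness within $\gamma^*+O(\delta)$. Taking $\delta$ sufficiently small completes the proof. ∎

## 7 Conclusion and Future Directions

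Efficient algorithms lose a substantial fraction of the optimal online welfare, and one round of decisions followed by one random request is enough to force this loss. Several questions remain.

Is $\gamma^*$ equal to $\alpha$? Can the bound of Theorem 1.2 be proved without the Unique Games Conjecture? The constraints in Theorem 2.1 have their variables in separate parts, so an algorithm can free one whole part. A stronger NP-hardness result would have to make that choice expensive.

The main question is whether many rounds are harder than two. Our reductions use neither long sequences of adaptive decisions nor the positive correlations that large capacities create. These features may lower the true ratio. If they do not, algorithms well above the current guarantees remain to be found.
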